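\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ks}{k_{0,\sigma}}
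\newcommand{\Is}{\Irr_{0,\sigma}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Almost $p$-rational characters of height zero in arbitrary blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C15, 20C20}

\begin{abstract}
Let $p$ be an odd prime and let $s_p$ be the least value of $e+(p-1)/e$ over the divisors $e$ of $p-1$. We prove that every $p$-block of positive defect has at least $s_p$ almost $p$-rational characters of height zero. The bound is attained for every $p$, and for $p\geq5$ only by blocks with cyclic defect groups. For large $p$, a block with non-cyclic defect groups has at least $\min\{2s_p,(p-1)/2\}$ such characters, and the value $2s_p$ occurs. Blocks with abelian defect groups are handled by means of the recent proof of the blockwise Alperin weight conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $\sigma$ be the automorphism of $\QQ^{\rm ab}$ that raises roots of unity of $p$-power order to the power $1+p$ and fixes those of order prime to $p$. For odd $p$, the characters fixed by $\sigma$ are the \emph{almost $p$-rational} characters of \cite{HMM}. Given a $p$-block $B$ of a finite group $G$, we write $\Is(B)$ for the set of $\sigma$-fixed irreducible characters of height zero in $B$, and $\ks(B)$ for its size.

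H\'ethelyi and K\"ulshammer \cite{HK} asked whether a block of positive defect always has at least $2\sqrt{p-1}$ irreducible characters. Hung and Schaeffer Fry \cite{HSF} proved this for the principal block $B_0(G)$. Mar\'oti, Mart\'inez, Schaeffer Fry and Vallejo \cite[Theorem A]{MMSV} then showed that
\[
\ks(B_0(G))\geq\lceil 2\sqrt{p-1}\,\rceil
\]
when $p$ divides $|G|$, and that equality forces the Sylow $p$-subgroups to be cyclic. In \cite[Section 7.2]{MMSV} they raised the problem of extending the inequality to all blocks, and deduced such an extension from the Alperin--McKay--Navarro conjecture and a positive answer to a problem of Navarro on coprime actions. Fan \cite{Fan} has since solved the latter problem and obtained the bound $2\sqrt{p-1}$ for the number of characters, and of height zero characters, in any block of positive defect.

Here we extend the theorem of \cite{MMSV} to all blocks, with a bound that is optimal for every prime. Put
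\[
\mathcal S_p=\Big\{e+\frac{p-1}{e}\ \Big|\ e\text{ divides }p-1\Big\},\qquad s_p=\min\mathcal S_p .
\]

\begin{thml}\label{A}
Let $B$ be a $p$-block of a finite group, with defect group $D>1$. Then
\[
\ks(B)\geq s_p .
\]
For $p\geq5$, equality holds if, and only if, $D$ is cyclic and the inertial index $e$ of $B$ satisfies $e+(p-1)/e=s_p$.
\end{thml}

The Frobenius groups $\mathsf C_p\rtimes\mathsf C_e$ show that the bound is always attained. The number $s_p$ was proposed by \c{C}{\i}narc{\i} and Keller \cite{CK} as a lower bound for the class number of a group of order divisible by $p$. It is at least $\lceil2\sqrt{p-1}\,\rceil$, and it equals $(p+3)/2$ when $(p-1)/2$ is prime. Thus Theorem \ref{A} also improves the bound for principal blocks; for $p=59$ it gives $31$ in place of $16$.

For large primes we can say how far the blocks with non-cyclic defect groups are from equality.

\begin{thml}\label{B}
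There is a constant $p_0$ such that, for $p>p_0$, every $p$-block $B$ with non-cyclic defect groups satisfies
\[
\ks(B)\geq\min\Big\{2s_p,\frac{p-1}2\Big\}\geq4\sqrt{p-1}.
\]
For every prime $p$ there is a block $B$ with defect group $\mathsf C_p\times\mathsf C_p$ and $\ks(B)=2s_p$.
\end{thml}

If $p$ is large and $p-1$ is neither twice nor four times a prime, then $p-1$ has a divisor between $5$ and $(p-1)/5$, and so $2s_p\leq(p-1)/2$. For all these primes the least value of $\ks(B)$ over blocks with non-cyclic defect groups is therefore exactly $2s_p$.

Both theorems are proved by a reduction which leaves two cases. One of them is settled by the following statement on quasisimple groups.

\begin{thml}\label{C}
Let $p\geq5$, let $L$ be a quasisimple group with centre of order prime to $p$, and let $b$ be a $p$-block of $L$ with non-abelian defect groups. Then $\Is(b)$ meets more than $\max\{s_p,(p-1)/2\}$ orbits of $\Aut(L)$.
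\end{thml}

The other case is that of abelian defect groups. There we use the blockwise Alperin weight conjecture, proved in the recent preprint \cite{OAI}, to pass to a question on coprime linear groups. That preprint is used only in Proposition \ref{abelian}, and only for blocks with abelian defect groups. Our arguments also depend on the classification of finite simple groups.

The question on linear groups is treated in Section \ref{sec:local}. Section \ref{sec:blocks} contains the block theory needed for the reduction. We prove Theorem \ref{C} in Section \ref{sec:qs}, deal with abelian defect groups in Section \ref{sec:ab}, and prove Theorems \ref{A} and \ref{B} in Section \ref{sec:main}. Some related questions are discussed in Section \ref{sec:final}.

\section{A bound on the number of projective characters}\label{sec:local}

In this section $p\geq5$ and $m=p-1$. We write $m=ab$ with $a\leq b$ and $a+b=s_p$, so that no divisor of $m$ lies strictly between $a$ and $b$. We have $s_p\leq(p+3)/2$, and for $p=5,7,11,13,17,19,23,29$ the values of $s_p$ are $4,5,7,7,8,9,13,11$.

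\subsection{Statement of results}

For a finite group $E$ and $\alpha\in H^2(E,\CC^\times)$, let $k_\alpha(E)$ be the number of simple modules of the twisted group algebra $\CC_\alpha E$. For commuting $x,y\in E$ put $\beta(x,y)=\alpha(x,y)/\alpha(y,x)$. Then $\beta(x,\cdot)$ is a linear character of $\mathbf C_E(x)$, and $x$ is \emph{$\alpha$-regular} if this character is trivial. By a theorem of Schur, $k_\alpha(E)$ is the number of $\alpha$-regular classes. If $V$ is an $\FF_pE$-module, we define
\[
k_\alpha(E,V)=\sum_{v\in V/E}k_\alpha(E_v).
\]
Suppose that $\alpha$ is realized by a central extension $\hat E$ of $E$ and a character $\lambda$ of its kernel. Then Clifford theory gives $k_\alpha(E,V)=|\Irr(V^*\rtimes\hat E\mid\lambda)|$. If $E$ is a $p'$-group acting faithfully, we may take $\hat E$ to be a $p'$-group, and these characters form a block with normal defect group $V^*$.

\begin{thm}\label{local}
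Let $E$ be a $p'$-group, let $V\neq0$ be a finite $\FF_pE$-module, and put $k=k_\alpha(E,V)$.
\begin{enumerate}
\item We have $k\geq s_p$.
\item If $\dim V\geq2$, then $k>s_p$.
\item If $\dim V\geq2$ and $p$ exceeds a certain absolute constant, then $k\geq\min\{2s_p,m/2\}$.
\end{enumerate}
\end{thm}

The inequality $k\geq2\sqrt{p-1}$ is due to Mar\'oti \cite{Mar16} for $\alpha=1$ and to Fan \cite[Section 2]{Fan} in general. Our proof has the same outline as Fan's. In particular, the averaging inequality \eqref{avg} and the use of the scalar subgroup in Lemma \ref{scalar} appear there.

\subsection{Preliminaries}

\begin{lem}\label{basic}
Let $E$, $V$ and $\alpha$ be as above.
\begin{enumerate}
\item If $Y\leq E$, then $k_\alpha(Y)\leq|E:Y|k_\alpha(E)$ and $k_\alpha(Y,V)\leq|E:Y|k_\alpha(E,V)$.
\item If $V=U\oplus W$ as a module, then $k_\alpha(E,V)=\sum_{w\in W/E}k_\alpha(E_w,U)$.
\item There is a non-empty family of subgroups $Y_i\leq E/\mathbf C_E(V)$, with classes $\alpha_i$, such that $k_\alpha(E,V)=\sum k_{\alpha_i}(Y_i,V)$ and $k_\alpha(E)=\sum k_{\alpha_i}(Y_i)$.
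\item If $\dim V=1$, then $k_\alpha(E,V)\geq s_p$, and equality implies $k_\alpha(E)\in\{a,b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
An irreducible projective character has at most $|E:Y|$ constituents on $Y$. This gives the first inequality in (i). The second follows by applying the first to stabilizers, since the $Y$-orbits on $V$ correspond to the $E$-orbits on $V\times E/Y$. Part (ii) is clear. Part (iii) is Clifford theory over $\mathbf C_E(V)$, with one inertia quotient $Y_i$ for each orbit of simple $\CC_\alpha\mathbf C_E(V)$-modules. If $\dim V=1$, then $Y_i$ is cyclic and $k_{\alpha_i}(Y_i,V)=|Y_i|+m/|Y_i|$, which gives (iv).
\end{proof}

Suppose that $E\leq\GL_d(q)$ and $V=\FF_q^d$. Let $Z$ be the group of scalars in $E$ and $Z_0$ its subgroup of $\alpha$-regular elements. We put
\[
z=|Z|,\qquad z_0=|Z_0|,\qquad c=z/z_0,\qquad M=|E:Z_0|=c\,|E:Z|,
\]
and we let $\kappa$ be the least value of $k_\gamma(E/Z_0)$ over all classes $\gamma$. Since $\beta$ embeds $Z/Z_0$ in $\Lin(E/Z)$, the number $c$ is the order of a cyclic quotient of $E/Z$.

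\begin{lem}\label{scalar}
We have $k_\alpha(E)\geq\kappa z_0$ and
\[
k_\alpha(E,V)\geq\kappa z_0+\frac{q^d-1}{z_0M}+\varepsilon\geq2\sqrt{\kappa(q^d-1)/M}+\varepsilon,
\]
where $\varepsilon=3/4$ if some non-zero vector has a non-trivial stabilizer, and $\varepsilon=0$ otherwise.
\end{lem}

\begin{proof}
The subalgebra $\CC_\alpha Z_0$ is central, so $\CC_\alpha E$ is a direct sum of $z_0$ twisted group algebras of $E/Z_0$. The sum of $1/|E_v|$ over the non-zero orbits is $(q^d-1)/|E|$. If $E_v\neq1$, then either $|E_v|\geq4$ or $k_\alpha(E_v)\geq2$, so $k_\alpha(E_v)\geq1/|E_v|+3/4$.
\end{proof}

We bound $\kappa$ in two ways. If $M$ is not a sum of two integer squares, then $\kappa\geq3$. Also, an element whose order is coprime to that of the Schur multiplier is regular for every class.

We now fix $p$ and prove Theorem \ref{local} by induction on $\dim V$. By Lemma \ref{basic}(iii) and (iv), we may assume that $V$ is faithful and $\dim V\geq2$. If $V$ is reducible, Lemma \ref{basic}(ii) gives $k\geq2s_p$. A block with a normal defect group and at most five irreducible characters has a defect group of order at most $8$, by \cite{Bra}, \cite[Theorem 4.1]{KNST} and \cite{MRS4,MRS5}. This settles $p\leq7$. For the rest of the section, $p\geq11$ and $V$ is faithful and irreducible.

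\subsection{Imprimitive groups}

Suppose that $E$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$, where $t\geq2$. Let $A$ be the kernel of this action, $T=E/A$, $E_1$ the stabilizer of $V_1$, and $W=V_2\oplus\dots\oplus V_t$. The \emph{weight} of a vector is its number of non-zero components. By Lemma \ref{basic},
\begin{equation}\label{avg}
tk\geq k_\alpha(E_1,V)=\sum_{w\in W/E_1}k_\alpha((E_1)_w,V_1).
\end{equation}
There is at least one term for each of the weights $0,\dots,t-1$. Hence $k\geq s_p$, and we are done by induction if $\dim V_1\geq2$. So we may assume that $\dim V_1=1$ in every such decomposition. Then $T$ is primitive and $A$ consists of diagonal matrices. Let $c_j$ be the contribution of the vectors of weight $j$ to $k$.

\begin{lem}\label{twotr}
If $T$ is $2$-transitive, then $k_\alpha(A)\geq|A|/|T|^t$ and $k\geq2(m/|T|)^{t/2}/|T|$.
\end{lem}

\begin{proof}
The group $A$ is a quotient of a $T$-stable lattice $\Lambda\subseteq\ZZ^t$, and $\beta$ lifts to a $T$-invariant character of $\bigwedge^2\Lambda$. Any two indices are interchanged by an element of $T$, so $\sum_{g\in T}g$ annihilates $\bigwedge^2\QQ^t$. Hence $\beta^{|T|}=1$ on $A\times A$, and all $|T|$th powers are regular in $A$. This gives the first inequality. The second follows from $|T|k\geq k_\alpha(A)+m^t/|A|$.
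\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(ii) for imprimitive groups]
Suppose that $k=s_p$, so that \eqref{avg} is an equality. Then $E_1$ has one orbit on the vectors $w\in W$ of each weight $j$, and the corresponding term equals $s_p$. The vectors of weight $j$ with first component zero contribute at most $(t-j)c_j$ to $k_\alpha(E_1,V)$, and the other vectors of weight $j$ contribute at most $jc_j$, as in the proof of Lemma \ref{basic}(i). All these bounds must be attained. Lemma \ref{basic}(iv) now yields
\[
\{(t-j)c_j,\ (j+1)c_{j+1}\}=\{a,b\}\qquad(0\leq j<t).
\]

Let $t\geq3$. Both $c_1$ and $(t-1)c_1$ lie in $\{a,b\}$, so $c_1=a$ and $b=(t-1)a$. It follows that $tc_0=b$ and $2c_2=a$, so $a$ is divisible by $t$ and by $2$. Then $at/2$ divides $m=(t-1)a^2$ and lies strictly between $a$ and $b$, a contradiction.

Let $t=2$. Then $A=E_1$ is transitive on $V_2\setminus\{0\}$ with cyclic stabilizers of order $c_1$. So $|A|=mc_1$ and $k_\alpha(A)=2c_0=m/c_1$. Lemma \ref{twotr} gives $c_1\leq2$, whence $c_1=a=2$ and $m=4c_0$. Now the divisor $4$ lies strictly between $a$ and $b$, again a contradiction.
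\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(iii) for imprimitive groups]
By \eqref{avg}, we may assume that $E_1$ has fewer than $2t$ orbits on $W$. In particular, the point stabilizer $T_1$ has fewer than $2t$ orbits on the subsets of $\{2,\dots,t\}$.

\smallskip
\emph{Case 1: $T$ is not $2$-transitive.} If $T$ is not regular, then $\{2,\dots,t\}$ splits into $T_1$-stable sets of sizes $i,j\geq2$. This gives $(i+1)(j+1)\geq2t$ orbits unless $i=j=2$, in which case $|T|=10$ and there are $10$ orbits. So $T$ is regular, and $2^{t-1}<2t$ gives $T=\mathsf C_3$.

The group $A=E_1$ has at least two orbits of weight $1$ on $W$. The corresponding terms of \eqref{avg} show that $2c_1+2c_2\geq2s_p$. It remains to prove $c_0+c_3\geq s_p$.

The cube of every element of $E\setminus A$ is scalar, so $c\in\{1,3\}$. We have $c_0\geq z_0$, and hence we are done if $c_3\geq3m/z$. Let $n$ be the index of $A\FF_p^\times$ in the full diagonal group. Then $A$ has $nm/z$ orbits of weight $3$, and $c_3\geq nm/(3z)$. So we may assume $n<9$.

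If $3\nmid n$, then $A$ contains all diagonal $3$-elements, by Nakayama's lemma for the local ring $\ZZ_3T$. Hence $E\setminus A$ contains an element $g$ of order $3$. It fixes a vector of weight $3$, and the line through this vector has stabilizer $Z\times\langle g\rangle$. This gives $c_3\geq3m/z$.

If $n\in\{3,6\}$, then $c_3\geq m/z$, and it suffices to show $c_0\geq z$. This is clear when $c=1$. When $c=3$, the prime $3$ divides $M=9m^2/n$ to an odd power, so $\kappa\geq3$ and $c_0\geq3z_0=z$.

\smallskip
\emph{Case 2: $T$ is $2$-transitive and $t\leq300$.} Lemma \ref{twotr} gives $k\geq m/2$ if $t=2$, and also if $t\geq3$ and $p$ is large.

\smallskip
\emph{Case 3: $t>300$.} Our assumption on $T_1$ gives $|T|>2^{t-2}>50t^{\sqrt t}$, so $T\geq\fA_t$ by \cite[Corollary 1.1]{Mar02}. Let $U=\{x_2/x_3\mid x\in A\}\leq\FF_p^\times$, and let $Y$ be the subgroup of $E$ fixing the indices $2$ and $3$. The abelianization of $Y/A$ has order at most $2$.

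Suppose that $|U|\leq m/16$. Then $E$ has at least four orbits on the lines of weight $2$. Fix one of them, and let $w$ be a random vector with a given support of size at least $3$. The ratios $w_i/w_j$ ($i<j$) are uniformly distributed and pairwise independent. So the number of pairs $i<j$ for which $(w_i,w_j)$ spans a line in the fixed orbit has positive variance. This number is an $E$-invariant of $w$. Hence $E_1$ has at least $1+1+4+2(t-3)=2t$ orbits on $W$, contrary to assumption.

Thus $|U|>m/16$. Let $h_{ij}(y)$ be the diagonal matrix with entries $y,y^{-1}$ in positions $i,j$ and $1$ elsewhere. Taking commutators with two $3$-cycles shows that $h_{ij}(y)\in A$ for $y\in U$. Let $h=h_{23}(y)$ and $x\in A$, and let $g\in E$ induce $(2\,3)(4\,5)$. Since $h^g=h^{-1}$, we have
\[
\beta(h,x)^2=\beta(h,x(x^g)^{-1})=\beta(h,h_{23}(y')h_{45}(y''))=\beta(h,h_{45}(y''))
\]
for some $y',y''\in U$. Conjugating by an element inducing $(2\,3)(6\,7)$ shows that the last value is $\pm1$. As $h$ is central in $Y$, it follows that $h^8$ is regular in $Y$.

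If $y^{16}\neq1$, then $\mathbf C_E(h^8)=Y$, so $h^8$ is regular in every subgroup containing it. These elements have at least $|U|/16-1$ different sets of eigenvalues, and they all fix vectors of each weight $j\leq t-2$. Therefore $k\geq(t-1)(m/256-1)\geq m/2$ for $m\geq512$.
\end{proof}

\subsection{Orders of primitive groups}

Now let $E$ be primitive. Choose a subfield $\FF_q$ of $\End(V)$ normalized by $E$, with $q=p^f$ maximal. Put $d=\dim_{\FF_q}V$, $E_0=E\cap\GL_d(q)$ and $Z=E\cap\FF_q^\times$. Then $|E:E_0|\leq f$.

If $X\leq E_0$ is normal in $E$, then the centre of the algebra $\FF_q[X]$ is a field by primitivity, and equals $\FF_q$ by maximality. Hence $V$ is a multiple of an absolutely irreducible $\FF_qX$-module, and $X\leq Z$ if $X$ is abelian. By P.~Hall's theorem, $\mathbf F^*(E_0)$ is a central product of $Z$ and groups $X_1,\dots,X_u$, each of which is quasisimple or is the central product of an extraspecial group $r^{1+2l}$ with a scalar $r$-group. If $n_i\geq2$ is the degree of the constituent of $X_i$ on $V$, then $n_1\cdots n_u$ divides $d$. Moreover
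\[
|E_0:Z|\leq u!\,|\mathcal A_1|\cdots|\mathcal A_u|,
\]
where $\mathcal A_i$ is the group of automorphisms of $X_i$ fixing that constituent. All these representations lift to characteristic zero. Define $J(n)$ as follows (compare \cite{Col}).
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
J(n)&60&360&25920&25920&6531840&1451520&348364800
\end{array}
\]

\begin{lem}\label{order}
We have $|E_0:Z|\leq J(d)$ if $2\leq d\leq8$, and $|E_0:Z|\leq p^{d-2}$ if $d\geq9$.
\end{lem}

\begin{proof}
We first prove these bounds for a single group $\mathcal A_i$, with $n=n_i$ in place of $d$. For an $r$-group, $n=r^l$ and $|\mathcal A_i|\leq r^{2l}|\Sp_{2l}(r)|<n^{2l+3}$, which suffices. For quasisimple groups and $n\leq8$ we use the lists in \cite{HM}.

Let $n\geq9$ and $S=X_i/\mathbf Z(X_i)$. If $S=\fA_l$ with $l\geq9$, then $l<p$ and $l\leq n+1$, so $l!\leq p^{l-3}\leq p^{n-2}$. For all other $S$, the degree bounds in \cite{LS,HM} give $|\Aut(S)|\leq11^{n-2}$, except when $(S,n)=(Suz,12)$. In that case $p\geq17$ and $|\Aut(S)|<17^{10}$.

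In particular $|\mathcal A_i|\leq p^{n_i+0.6}$ always, and the lemma follows for $u\leq1$. Let $u\geq2$. For $d\leq11$ one multiplies the values of $J$. For $d\geq12$ we use $u!\leq p^{0.3\binom u2}$ and $\sum n_i+0.6u+0.3\binom u2\leq d-2$.
\end{proof}

\begin{lem}\label{large}
We have $k\geq p$ unless $f=1$ and $2\leq d\leq8$.
\end{lem}

\begin{proof}
If $d=1$, then $f\geq2$ and $k\geq k_\alpha(Z,V)/f\geq2\sqrt{q-1}/f>p-1$. If $d=2$, then $E_0/Z$ is $\fA_5$ or a subgroup of $\fS_4$, so $M\leq60$ for the group $E_0$. For $f\geq2$, Lemma \ref{scalar} gives $k\geq(2/f)\sqrt{(q^2-1)/60}>p$. In the other cases, counting orbits and applying Lemma \ref{order} gives $k>q^{d-1}/(f|E_0:Z|)\geq p$.
\end{proof}

\subsection{Primitive groups of small dimension}

It remains to treat $E\leq\GL_d(p)$ with $f=1$ and $2\leq d\leq8$. Write $\bar E=E/Z$.

\begin{proof}[Proof of Theorem \ref{local} for $d=2$]
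Here $\bar E$ is $\fA_4$, $\fS_4$ or $\fA_5$. The stabilizer in $\bar E$ of a line $\ell$ is cyclic, of order $n_\ell$ say. The stabilizer in $E$ induces on $\ell$ a group of some order $e_\ell$, with cyclic kernel of order $r_\ell=zn_\ell/e_\ell$. The orbit of $\ell$ contributes $mr_\ell/e_\ell=mr_\ell^2/(zn_\ell)$ to $k$.

Suppose that $c=1$, so that $\kappa=3,3,4$ respectively. If $\bar E=\fA_5$ and $p=11$, then $k>4z\geq8>s_p$. Otherwise there is a line with $n_\ell\leq3$, and $k\geq\kappa z+m/e_\ell\geq e_\ell+m/e_\ell$. Equality would require $n_\ell=\kappa=3$ and a single orbit of lines, whence $p+1\leq8$. So $k>s_p$.

Suppose that $c>1$. Then $(\bar E,c)$ is $(\fA_4,3)$ or $(\fS_4,2)$. Since $\beta$ is non-trivial on a pair of commuting $c$-elements, $E$ contains $\mathsf C_c\times\mathsf C_c$, and so some line has $r_\ell\geq c$. For $\fA_4$ its orbit has length $4$ and contributes at least $3m/z=m/z_0$, while $k_\alpha(E)\geq z_0$. There are further lines, so $k>s_p$. For $\fS_4$ the orbit contributes at least $m/z$. As $M=48$, we have $\kappa\geq3$ and $k_\alpha(E)\geq3z/2$, so again $k>s_p$.

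For (iii), Lemma \ref{scalar} gives $k>m/2$ whenever $M\leq16\kappa$. This covers all cases except $(\fA_4,3)$. In that case let $Y/Z=\bar E'$. Then $\beta(Z,Y)=1$, and $\mathbf C_Y(y)=Z\langle y\rangle$ for $y\in Y\setminus Z$. So every element is regular in $Y$, and $k_\alpha(Y)=5z/2$. Hence $k\geq5z/6+(p^2-1)/(12z)>m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $3\leq d\leq8$]
Part (iii) follows from Lemma \ref{scalar}, as $M\leq J(d)^2$. If $M<(p^d-1)/(p-1)$, the same lemma gives $k>z_0+m/z_0\geq s_p$. So assume that $M\geq(p^d-1)/(p-1)$.

We go through the possibilities for $\mathbf F^*(E)$, taking the quasisimple factors from \cite{HM}. The number $c$ and the orders of the centres of the factors divide $z$, which divides $m$. If $\mathbf F^*(E)=Z\mathbf O_r(E)$, then $\bar E=r^{2l}.H$ with $H\leq\Sp_{2l}(r)$ and $\mathbf O_r(H)=1$. Since abelian normal subgroups are scalar, $H$ fixes no non-zero vector, and so $c$ divides the exponent of $H/H'$. If $r=2$ and $4\nmid z$, then $H$ preserves a quadratic form. With these restrictions, only the following cases remain.
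\[
\begin{array}{c|l|r|c|c|c}
d&\bar E&M\leq&p&z_0\geq&\kappa\geq\\ \hline
3&L_2(7)&168&11&1&4\\
3&\fA_6&360&13&3&3\\
3&3^2.\SL_2(3)&648&13,19&1&3\\
4&\fA_7&2520&\leq13&2&4\\
4&U_4(2)&25920&\leq29&2&8\\
4&\fA_5\times\fS_4,\ \fA_5\times\fA_5,\ \fA_5\wr2&14400&\leq23&1&8\\
4&2^4.(\fS_3\wr2),\ 2^4.\fS_5&3840&\leq13&1&3\\
4&2^4.\fA_6&5760&13,17&4&3\\
4&2^4.\fS_6&23040&13,17&2&4\\
5&U_4(2)&25920&11&1&8\\
6&J_2&604800&\leq13&2&4\\
6&U_4(3),\ U_4(3).2&13063680&13,19&3&3\\
8&O_8^+(2),\ O_8^+(2).2&696729600&\leq17&1&8\\
8&2^6.\Sp_6(2)&92897280&13&4&3
\end{array}
\]
The last column is obtained by counting classes of $E/Z_0$ whose element order is coprime to the order of the multiplier. We count $2$-elements for $3^2.\SL_2(3)$, elements of order prime to $6$ in the rows of $\fA_6$, $\fA_7$, $2^4.\fA_6$ and $U_4(3)$, and elements of odd order elsewhere.

None of these groups $E$ is a Frobenius complement, so $\varepsilon=3/4$. In each case either $\kappa z_0\geq s_p$ or $2\sqrt{\kappa(p^d-1)/M}+3/4>s_p$. The closest instances of the second inequality are the third row with $p=13$ and the seventh with $p=11$, where the left side exceeds $7.1$ and $7.5$, and $s_p=7$. By Lemma \ref{scalar}, $k>s_p$.
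\end{proof}

\section{Blocks and normal subgroups}\label{sec:blocks}

Our notation follows \cite{Nav98}. The automorphism $\sigma$ fixes all Brauer characters, hence all blocks, and its orbits on characters have $p$-power length. We begin with a known observation (see the end of \cite{MMSV}).

\begin{lem}\label{exist}
For every block $B$, the set $\Is(B)$ is non-empty.
\end{lem}

\begin{proof}
Let $\chi\in\Irr_0(B)$. The function $g\mapsto\chi(g_{p'})$ is a $\sigma$-fixed generalized character, and its $B$-component has degree $\chi(1)$. Grouping the constituents of that component into $\sigma$-orbits, we find a fixed one of height zero.
\end{proof}

\subsection{The focal subgroup}

Let $B$ be a block of $G$ with maximal Brauer pair $(D,b_D)$ and fusion system $\mathcal F$. Let $A(B)=\Lin(D/\mathfrak{foc}(\mathcal F))$ be the group of $\mathcal F$-stable linear characters of $D$. For $\nu\in A(B)$ and $\chi\in\Irr(B)$, the character $\nu*\chi$ of Brou\'e and Puig \cite{BP} is determined by
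\begin{equation}\label{star}
d^u_{\nu*\chi,\varphi}=\nu(u)\,d^u_{\chi\varphi}\qquad\text{for }(u,b_u)\in(D,b_D),\ \varphi\in\IBr(b_u).
\end{equation}
This is a degree-preserving action of $A(B)$ on $\Irr(B)$, and it is free on $\Irr_0(B)$ by \cite{Rob}. From \eqref{star} we see that $(\nu*\chi)^\sigma=\nu^{1+p}*\chi^\sigma$, that $(\nu*\chi)(z)=\nu(z)\chi(z)$ for central $p$-elements $z$, and that $\mu_D*\chi=\mu\chi$ for $\mu\in\Lin(G)$ of $p$-power order. We shall need the following result of Kessar, Linckelmann and Navarro \cite{KLN}.

\begin{thm}\label{KLN}
The block $B$ is nilpotent if, and only if, the $p$-part of $\sum_{\chi\in\Irr_0(B)}\chi(1)^2$ is $|G:D|_p^2\,|A(B)|$.
\end{thm}

The determinant used in the next proof was considered by Kessar and Linckelmann \cite{KL}.

\begin{lem}\label{focal}
Let $A=A(B)$.
\begin{enumerate}
\item There is a homomorphism $\pi\colon\Lin(D)\to A$ which is the identity on $A$ and does not change restrictions to $\mathbf O_p(\mathbf Z(G))$.
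\item Each $\sigma$-stable $A$-orbit in $\Irr_0(B)$ contains exactly $|\Omega_1(A)|$ characters fixed by $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a characteristic biset for $\mathcal F$ \cite[Proposition 5.5]{BLO}. Its orbits are given by morphisms $\varphi_j\colon Q_j\to D$ in $\mathcal F$, and $n=\sum|D:Q_j|$ is prime to $p$. The associated transfer $\nu\mapsto\prod_j{\rm tr}_{Q_j}^D(\nu\circ\varphi_j)$ takes values in $A$, and sends $\nu\in A$ to $\nu^n$. Morphisms in $\mathcal F$ fix central elements of $G$, so the image of any $\nu$ takes the value $\nu(z)^n$ on a central $p$-element $z$. We obtain $\pi$ by taking $n$th roots.

(ii) Let $i$ be a source idempotent belonging to $(D,b_D)$, and let $\chi$ be in the orbit. Then $\chi_i(u)=\chi(ui)$ defines a character of $D$, whose degree is prime to $p$ because $\chi$ has height zero (see \cite{KL}). The value $\chi_i(u)$ is a linear combination of the $d^u_{\chi\varphi}$, $\varphi\in\IBr(b_u)$, with integer coefficients independent of $\chi$ \cite[\S43]{The}. Hence $(\nu*\chi)_i=\nu\chi_i$ and $(\chi^\sigma)_i=(\chi_i)^\sigma$.

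Write $\chi^\sigma=\nu*\chi$ and $\delta=\det\chi_i$. Taking determinants gives $\nu^{\chi(i)}=\delta^p$, and so $\nu^{\chi(i)}=\pi(\delta)^p$. Thus $\nu$ is a $p$th power in $A$. Finally, $\rho*\chi$ is $\sigma$-fixed exactly when $\rho^p\nu=1$, and this equation has $|\Omega_1(A)|$ solutions $\rho\in A$.
\end{proof}

\subsection{Quasi-primitive blocks}

For the rest of this section $B$ is \emph{quasi-primitive}, that is, it covers only one block of each normal subgroup of $G$. Let $N\trianglelefteq G$, let $b$ be the block of $N$ covered by $B$, and let $b'$ be the unique block of $ND$ covering $b$. Then $D\cap N$ is a defect group of $b$, so the defect groups of $b'$ have order $|D|$. The common idempotent of $b$ and $b'$ has non-zero image under ${\rm Br}_D$, and hence $D$ is a defect group of $b'$. Comparing $p$-parts of degrees shows that each $\xi\in\Irr_0(b')$ restricts irreducibly to a height zero character of $b$. We put
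\[
\Theta=\{\xi_N\mid\xi\in\Is(b')\}.
\]
This set is non-empty and $\mathbf N_G(D)$-stable.

Let $K=G[b]$ be Dade's ramification group (see \cite{Dad} and \cite[Section 3]{Mur13}). It is a normal subgroup of $G$ containing $N$, it fixes every character of $b$, and $B$ is the only block of $G$ covering the block $b_K$ of $K$ below it. Since $b_K$ is $G$-invariant, $DK/K$ is a Sylow $p$-subgroup of $G/K$ by \cite[Theorem 9.17]{Nav98}.

\begin{lem}\label{conj}
Let $\theta\in\Theta$. If $D^g\leq G_\theta$ for some $g\in G$, then $D^g$ is $G_\theta$-conjugate to $D$.
\end{lem}

\begin{proof}
By Sylow's theorem in $G_\theta/K$, we may assume that $KD^g=KD$. The discussion above, with $K$ in place of $N$, shows that $D$ and $D^g$ are both defect groups of the unique block of $KD$ covering $b_K$.
\end{proof}

\begin{pro}\label{two}
If $D\cap N\not\leq\Phi(D)$, then $\Theta$ meets at least two $G$-orbits.
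\end{pro}

\begin{proof}
Suppose that all members of $\Theta$ are $G$-conjugate. If $\theta,\theta^g\in\Theta$, then $D^{g^{-1}}\leq G_\theta$, so $g\in G_\theta\mathbf N_G(D)$ by Lemma \ref{conj}. Thus $\Theta$ is a single orbit of $\mathbf N_G(D)K/K$. The Sylow $p$-subgroup $DK/K$ acts trivially on it, and therefore $p\nmid|\Theta|$.

Let $A=A(b')$ and $A_0=\Lin(ND/N)\leq A$, and let $x$ be the number of $\sigma$-stable $A$-orbits in $\Irr_0(b')$. Gallagher's theorem and Lemma \ref{focal}(ii) give
\[
|\Theta|\,|\Omega_1(A_0)|=\ks(b')=x\,|\Omega_1(A)|.
\]
Hence $p\nmid x$ and $\Omega_1(A)=\Omega_1(A_0)$.

All characters in $\sigma$-stable $A$-orbits have the same degree, say $n|ND:D|_p$ with $p\nmid n$. The remaining $A$-orbits are permuted by $\sigma$ in cycles of length divisible by $p$. So
\[
\frac1{|ND:D|_p^2\,|A|}\sum_{\xi\in\Irr_0(b')}\xi(1)^2\equiv xn^2\not\equiv0\pmod p .
\]
By Theorem \ref{KLN}, $b'$ is nilpotent, and so $A=\Lin(D)$. Now $\Omega_1(A)=\Omega_1(A_0)$ says that every character of $D/\Phi(D)$ is trivial on $D\cap N$, contrary to the hypothesis.
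\end{proof}

Character triple isomorphisms need not commute with $\sigma$. In the next proof we correct this by means of the action of $A(B)$.

\begin{pro}\label{quot}
Let $\theta\in\Theta$. There are a central extension $\bar G$ of $G_\theta/N$ by a $p'$-group, and a block $\bar B$ of $\bar G$ with defect group isomorphic to $DN/N$, such that at least $\ks(\bar B)$ members of $\Is(B)$ lie over $\theta$.
\end{pro}

\begin{proof}
Write $\theta=\xi_N$ with $\xi\in\Is(b')$, and let $T=G_\theta$. A height zero character of $b$ that extends to $ND$ lies under a height zero character of $B$, by \cite[Theorem 4.4]{Mur94}. Let $\psi\in\Irr(T\mid\theta)$ be the Clifford correspondent of such a character, and let $B'$ be its block. Then $(B')^G=B$ and $\psi(1)_p=|T:D|_p$. So the defect groups of $B'$ are $G$-conjugate to $D$, and $D$ is one of them by Lemma \ref{conj}. Induction maps the members of $\Is(B')$ over $\theta$ injectively into $\Is(B)$, so it suffices to count the former.

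Choose a central extension $\hat T$ of $T$ by a finite cyclic group $Z$ such that $N$ lifts to a normal subgroup of $\hat T$ and $\theta$ extends to $\hat\theta\in\Irr(\hat T)$ \cite[Chapter 5]{Nav18}. The block $\hat B$ of $\hat T$ containing $\Irr(B')$ has a defect group $\hat D$ with $\hat D/Z_p\cong D$, and its characters trivial on $Z$ are those of $B'$. Put $X=\hat T/N$ and $P=N\hat D/N$. Write $\psi=\hat\theta\eta_0$ with $\eta_0\in\Irr(X)$, and let $C$ be the block of $\eta_0$. Note that $\eta_0(1)_p=|X:P|_p$.

We claim that $P$ is a defect group of $C$. If $\eta$ and $\eta'$ share a Brauer constituent, then so do $\hat\theta\eta$ and $\hat\theta\eta'$. Hence $\hat\theta\eta\in\Irr(\hat B)$ for all $\eta\in\Irr(C)$, and it follows that $\eta_0$ has height zero. Let $U$ and $U_0$ be lattices affording $\hat\theta$ and $\eta_0$. Since $\End_N(U\otimes U_0)=1\otimes\End(U_0)$ and $U\otimes U_0$ is $N\hat D$-projective, Higman's criterion shows that $U_0$ is $P$-projective. The vertices of $U_0$ are the defect groups of $C$, which have order $|P|$. This proves the claim.

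By Gallagher's theorem, $\hat\theta^\sigma=\hat\theta\mu$ for a unique $\mu\in\Lin(X)$. As $\sigma$ acts with $p$-power order and fixes $\mu_{p'}$, we have $\mu_{p'}=1$. Similarly, the inflation of $\xi$ to $N\hat D$ is $\hat\theta_{N\hat D}\nu_0$ for some $\nu_0\in\Lin(P)$. Let $\lambda\in\Irr(Z_p)$ lie under $\hat\theta$. Since $\xi$ is trivial on $Z_p$ and fixed by $\sigma$,
\[
(\nu_0)_{Z_p}=\lambda^{-1}\qquad\text{and}\qquad\mu_P\nu_0^p=1 .
\]
We have $\mu_P\in A(C)$. So by Lemma \ref{focal}(i), the character $\nu=\pi(\nu_0)\in A(C)$ satisfies the same two equations.

Let $\bar G=X/Z_p$, and let $\bar B$ be its block dominated by $C$. It has defect group $P/Z_p\cong DN/N$. For $\eta\in\Is(\bar B)$, the character $\hat\theta\,(\nu*\eta)$ lies in $\hat B$, has height zero and is trivial on $Z$. Moreover
\[
\big(\hat\theta\,(\nu*\eta)\big)^\sigma=\hat\theta\,\big((\mu_P\nu^{1+p})*\eta\big)=\hat\theta\,(\nu*\eta).
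\]
These are $\ks(\bar B)$ distinct members of $\Is(B')$ lying over $\theta$.
\end{proof}

\section{Quasisimple groups}\label{sec:qs}

In this section we prove Theorem \ref{C}. Let $L$ and $b$ be as in its statement, and put $S=L/\mathbf Z(L)$. Except for the sporadic groups, we shall find more than $(p+3)/2$ orbits, which suffices. For $p\geq5$ the Suzuki and Ree groups, the Tits group and the groups with exceptional Schur multiplier have abelian Sylow $p$-subgroups, so they do not occur.

We use one consequence of Macdonald's description of the $p'$-degree characters of symmetric groups (see \cite{Ols}):
\begin{equation}\label{hooks}
\parbox{0.85\textwidth}{if $p^i\leq w<p^{i+1}$, then at least $p^i$ partitions of $w$ arise from $(w-p^i)$ by adding a rim $p^i$-hook, and they all label characters of $p'$-degree.}
\end{equation}

\subsection{Sporadic and alternating groups}

Let $S$ be sporadic. Then $p\leq13$, so $s_p\geq(p-1)/2$. We use the following known facts from the character tables \cite{Atl}. All characters of $L$ are almost $p$-rational. The blocks with non-abelian defect groups have maximal defect, and there is one over each character of $\mathbf Z(L)$. (Maximal defect is automatic unless $S$ is $Co_1$, $HN$, $Ly$, $B$ or $M$, since otherwise $|S|_p=p^3$.)

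Let $P$ be a Sylow $p$-subgroup of $L$. The McKay conjecture holds for $L$ over each central character \cite{Mal08}. Applying Theorem \ref{local}(ii) to $\mathbf N_L(P)/\Phi(P)$, we get $k_0(b)>s_p$. This suffices unless $b$ is fixed by an outer automorphism. The remaining cases are $HS$, $2.HS$, $McL$, $HN$ for $p=5$, and $He$, $O'N$, $Fi_{24}'$ for $p=7$. There $|\Out(S)|=2$ and $k_0(b)\geq11$, which gives at least $6$ orbits.

Let $S=\fA_n$. The character values of $L$ lie in a compositum of quadratic fields, so they are fixed by $\sigma$. The block $b$ is covered by a block of $\fS_n$, or by a spin block, of weight $w\geq p$. The $p$-quotient, or bar quotient, of a label has $p$, respectively $(p-1)/2$, components that are ordinary partitions. Let one of these be as in \eqref{hooks}, and let all other components be empty. By the hook or bar formula \cite{Ols}, the resulting characters have height zero. This gives at least $2p$ labels. At most two labels lie over one $\Aut(L)$-orbit, so we obtain at least $p$ orbits.

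\subsection{Defining characteristic}

From now on $L$ is a central quotient of $G=\mathbf G^F$, where $\mathbf G$ is simple and simply connected of rank $r$, and $F$ is a Frobenius map over $\FF_q$. We fix a regular embedding $\mathbf G\to\wt{\mathbf G}$ and put $\wt G=\wt{\mathbf G}^F$. Our general reference is \cite{GM}.

Suppose that $q=p^f$. Then $r\geq2$, and $b$ consists of all characters of $G$, other than the Steinberg character, over a fixed character of $\mathbf Z(G)$ \cite[Theorem 6.18]{CE04}. Over each character of $\mathbf Z(\wt G)$ there are $q^r$ semisimple characters of $\wt G$. They have $p'$-degree, and they are $p$-rational because they are rational combinations of Deligne--Lusztig characters. As $p\nmid|\wt G:G|$, their constituents on $G$ are $\sigma$-fixed \cite[Lemma 3.5]{MMSV}. At most $|\wt G:G\mathbf Z(\wt G)|$ of them lie over one $\wt G$-orbit of characters of $G$. Hence $\Is(b)$ meets at least $q^r/|\Out(S)|$ orbits of $\Aut(L)$. We have $|\Out(S)|\leq24f$ in type $D_4$ and $|\Out(S)|\leq2(r+1)f$ otherwise. So this number is at least $p^2/6>(p+3)/2$.

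\subsection{Non-defining characteristic}

Suppose that $p\nmid q$, and let $e$ be the order of $q$ modulo $p$. Choose a block $\wt b$ of $\wt G$ covering the block of $G$ that dominates $b$. Its defect groups are non-abelian. Let $s$ be a semisimple $p'$-element of the dual group with $\Irr(\wt b)\subseteq\cE_p(\wt G,s)$, and let $\mathbf C$ be its centralizer, which is connected.

For an irreducible character $\chi$, let $a(\chi)$ be the order of vanishing at $0$ of its degree polynomial \cite[Section 2.3]{GM}. That polynomial is defined by the multiplicities of $\chi$ in the Deligne--Lusztig characters. Consequently $a(\chi)$ is preserved by automorphisms, by Jordan decomposition, and by passing from $\wt G$ to a constituent on $G$.

\begin{lem}\label{descent}
Every $\chi\in\Irr_0(\wt b)\cap\cE(\wt G,s)$ lies over a member of $\Is(b)$.
\end{lem}

\begin{proof}
Unipotent characters are $\sigma$-fixed \cite[Lemma 4.7]{MMSV}, and Jordan decomposition for $\wt G$ can be chosen Galois equivariant \cite{SV}. Since $s$ is a $p'$-element, $\chi$ is $\sigma$-fixed. The number of constituents of $\chi_G$ is the order of the stabilizer of $\chi$ in $\Lin(\wt G/G)$. This stabilizer fixes the series $\cE(\wt G,s)$, so it is a $p'$-group. Hence $\sigma$ fixes one constituent, and therefore all of them. They are trivial on $\mathbf Z(G)_p$, and they have height zero by \cite[Lemma 2.2]{Mur94}. One of them lies in $b$.
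\end{proof}

A unipotent $e$-Harish-Chandra series of $\mathbf C^F$ is parametrized as $\{\rho_\phi\mid\phi\in\Irr(W)\}$, where $W$ is its relative Weyl group \cite{BMM}. We shall use that
\begin{equation}\label{height}
\rho_\phi(1)_p/\phi(1)_p\quad\text{does not depend on }\phi .
\end{equation}
Indeed, the quotient of the degree polynomials of $\rho_\phi$ and $\rho_1$ is a rational multiple of a product of integer powers of $x$ and of cyclotomic polynomials $\Phi_n$ with $n\neq e$. Its value at a primitive $e$th root of unity $\zeta$ is $\pm\phi(1)$ (see \cite[Section 5]{BMM} and \cite{Mal07}). For $n\neq e$ and $\zeta\in\ZZ_p$, the numbers $\Phi_n(\zeta)$ and $\Phi_n(q)$ have the same $p$-adic valuation.

\begin{lem}\label{series}
There is a unipotent $e$-Harish-Chandra series of $\mathbf C^F$, with $p$ dividing $|W|$, whose Jordan correspondents lie in $\wt b$ and include a character of height zero.
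\end{lem}

\begin{proof}
Suppose first that $p$ is good. By the work of Cabanes and Enguehard, Jordan decomposition identifies $\Irr(\wt b)\cap\cE(\wt G,s)$ with a unipotent $e$-Harish-Chandra series of $\mathbf C^F$, and the defect groups are abelian if $p\nmid|W|$. See \cite[Section 4]{CE99} and \cite[Propositions 2.2.4 and 4.1.2]{Eng13}. (The possible exceptions to the Mackey formula have $q=2$ and abelian Sylow subgroups for good primes, so they do not arise.) These characters form a basic set for $\wt b$ \cite[Theorem 14.4]{CE04}, so one of them has height zero.

If $p$ is bad, then $p=5$ and we may take $\wt G=G=E_8(q)$. Suppose that $s$ is not isolated. The Bonnaf\'e--Rouquier correspondence \cite{BR} preserves heights and Jordan labels, and leads to a block of a proper Levi subgroup. That block has non-abelian defect groups by \cite[Theorem 1.3]{KM}. The Levi subgroup has connected centre and $5$ is good for it, so the previous paragraph applies.

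If $s\neq1$ is isolated, then by \cite[Theorem 1.2 and Section 6]{KM} a block with non-abelian defect groups contains the $e$-Harish-Chandra series of the semisimple character, and $5$ divides the order of its relative Weyl group. The same holds for $s=1$ by \cite{Eng00}, the non-principal unipotent $5$-blocks having abelian defect groups. The semisimple character has height zero by \cite[Lemma 2.6]{KM}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
Take the series from Lemma \ref{series}. By \eqref{height} and Lemma \ref{descent}, each $\phi\in\Irr_{p'}(W)$ gives a member of $\Is(b)$ with $a$-value $a(\rho_\phi)$. The group $W$ is a direct product over the $F$-simple factors of $\mathbf C$, and $a$-values are additive. So it suffices to find more than $(p+3)/2$ different $a$-values in one factor whose relative Weyl group has order divisible by $p$.

Suppose that this factor is classical. Its relative Weyl group is $G(n,1,w)$ or $G(n,2,w)$ with $p\nmid n$, so $w\geq p$. The characters in the series are labelled by the $\beta$-sets or symbols with a given core or cocore, and $\phi$ is labelled by the quotient \cite[Section 3]{BMM}.

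Let $\Lambda$ be a label with that core or cocore whose quotient has $(w-p^i)$ in one component and is empty elsewhere, with $i$ as in \eqref{hooks}. Adding a $p^i$-hook to this component gives at least $p$ labels for which $\phi$ has $p'$-degree. Each is obtained by replacing one entry $x$ of $\Lambda$ by $x+h$, where $h$ is fixed, and different hooks use different values of $x$.

Up to an additive constant and a positive factor, the $a$-value of a label is the sum of $\min(y,y')$ over all pairs of its entries \cite[Section 13.8]{Car}. Replacing $x$ by $x+h$ increases this sum by $\sum_{j=1}^hN(x+j)$, where $N(y)$ is the number of entries of $\Lambda$ that are at least $y$. The function $N$ is non-increasing, and $N(x+1)>N(x'+1)$ for entries $x<x'$. So we obtain at least $p$ different $a$-values.

Suppose now that the factor is exceptional, so that $p\in\{5,7\}$. If $e\leq2$, the relative Weyl group is of type $E_6$ (with $p=5$), $E_7$ or $E_8$. The following special characters have $p'$-degree, and their second index is the $a$-value \cite[Section 13.9]{Car}. For $e=2$ the degree polynomials are obtained by changing the sign of the variable.
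\[
\begin{array}{ll}
E_6:&\phi_{1,0},\ \phi_{6,1},\ \phi_{64,4},\ \phi_{6,25},\ \phi_{1,36};\\
E_7:&\phi_{1,0},\ \phi_{27,2},\ \phi_{512,11},\ \phi_{27,37},\ \phi_{1,63},\ \text{and }\phi_{120,4}\text{ if }p=7;\\
E_8:&\phi_{1,0},\ \phi_{8,1},\ \phi_{4096,11},\ \phi_{4096,26},\ \phi_{8,91},\ \phi_{1,120}.
\end{array}
\]
In each case there are more than $(p+3)/2$ values.

The only possibility with $e>2$ is the principal $5$-block of $E_8(q)$, with $e=4$ and $W=G_{31}$. This group has a quotient $\fS_6$, hence at least five characters of $5'$-degree. The corresponding unipotent characters are $\Aut(L)$-invariant, and so they give five orbits.
\end{proof}

\section{Abelian defect groups}\label{sec:ab}

The main theorem of \cite{OAI} states that, for every block $B$, the number $l(B)$ of irreducible Brauer characters equals the number of conjugacy classes of $B$-weights. For a block with abelian defect group $D$, this says that $B$ and its Brauer correspondent in $\mathbf N_G(D)$ have equally many irreducible Brauer characters. We need only this case.

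\begin{pro}\label{abelian}
Let $B$ be a block with abelian defect group $D$ and inertial quotient $E$. Then $\ks(B)=k_\alpha(E,\Omega_1(D))$ for some $\alpha\in H^2(E,\CC^\times)$. In particular, if $D>1$ is cyclic and $e=|E|$, then $\ks(B)=e+(p-1)/e$.
\end{pro}

\begin{proof}
All characters of $B$ have height zero \cite[Theorem 1.1]{KM}. Fusion is controlled by the $p'$-group $E=\mathbf N_G(D,b_D)/\mathbf C_G(D)$. So the columns of the generalized decomposition matrix of $B$ are indexed by $u\in D/E$ and $\varphi\in\IBr(b_u)$. This matrix is invertible, and $d^u_{\chi^\sigma,\varphi}=d^{u^{1+p}}_{\chi\varphi}$. By Brauer's permutation lemma, $\ks(B)$ is the number of columns fixed by $\sigma$.

The map $u\mapsto u^{1+p}$ is an automorphism of $\langle u\rangle$ of $p$-power order. It is therefore induced by an element of $E$ only if $u^p=1$. Hence
\[
\ks(B)=\sum_{u\in\Omega_1(D)/E}l(b_u).
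\]

Let $\alpha$ be the obstruction to extending the canonical character of $b_D$ to $\mathbf N_G(D,b_D)$. The block $b_u$ has maximal Brauer pair $(D,b_D)$ and inertial quotient $E_u$. By Clifford theory, its Brauer correspondent has $k_\alpha(E_u)$ irreducible Brauer characters. So $l(b_u)=k_\alpha(E_u)$ by \cite{OAI}.
\end{proof}

\section{Proof of Theorems A and B}\label{sec:main}

\begin{thm}\label{main}
Let $p\geq5$. Let $n_0=s_p+1$, or let $n_0=\min\{2s_p,(p-1)/2\}$ with $p$ large enough for Theorem \ref{local}(iii). If $B$ is a $p$-block of $G$ with non-cyclic defect group $D$, then $\ks(B)\geq n_0$.
\end{thm}

\begin{proof}
Put $Z=\mathbf O_{p'}(\mathbf Z(G))$, and take a counterexample with $|G:Z|$ minimal.

\smallskip
\emph{Step 1: $D$ is non-abelian and $B$ is quasi-primitive.}

The first assertion follows from Proposition \ref{abelian} and Theorem \ref{local}. The second holds by minimality, because the Fong--Reynolds correspondence \cite[Theorem 9.14]{Nav98} preserves heights and defect groups and commutes with $\sigma$.

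\smallskip
Let $N/Z$ be a minimal normal subgroup of $G/Z$, and define $b$ and $\Theta$ as in Section \ref{sec:blocks}.

\smallskip
\emph{Step 2: $D\leq N$.}

Suppose that $DN/N$ is non-cyclic. Choose $\theta\in\Theta$ and take $\bar B$ from Proposition \ref{quot}. Since $|G_\theta:N|<|G:Z|$, minimality gives $\ks(B)\geq\ks(\bar B)\geq n_0$, a contradiction.

Suppose that $DN/N$ is cyclic and non-trivial. As $D$ is non-cyclic, $D\cap N\not\leq\Phi(D)$. By Proposition \ref{two}, the set $\Theta$ contains two characters that are not $G$-conjugate. By Propositions \ref{quot} and \ref{abelian}, each lies under at least $s_p$ members of $\Is(B)$. Hence $\ks(B)\geq2s_p\geq n_0$, again a contradiction.

\smallskip
\emph{Final step.}

Since $D\leq N$ is non-abelian, so is $N/Z$. Thus $N$ is a central product $ZL_1\cdots L_t$ of $Z$ and quasisimple groups $L_i=L_1^{g_i}$, with $g_i\in G$, whose centres lie in $Z$. The block $b$ has defect group $D$, and $\Theta=\Is(b)$. It covers one character $\zeta$ of $Z$ and one block $b_i=b_1^{g_i}$ of each $L_i$. The group $D$ is a direct product of defect groups of the $b_i$, so these are non-abelian.

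For $\vartheta\in\Is(b_1)$, the central product $\zeta\cdot\vartheta^{g_1}\cdots\vartheta^{g_t}$ belongs to $\Theta$. If two such products are $G$-conjugate, then the corresponding characters $\vartheta$ are conjugate under $\mathbf N_G(L_1)$. By Theorem \ref{C}, the set $\Theta$ therefore meets at least $n_0$ orbits of $G$. Each of these lies under a member of $\Is(B)$, by Proposition \ref{quot} and Lemma \ref{exist}. So $\ks(B)\geq n_0$, and this contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $p\leq3$, then $s_p=p$. The number $\ks(B)$ is positive by Lemma \ref{exist} and divisible by $p$ by \cite[Lemma 1.4]{RSV}, as already noted in \cite{MMSV}. If $p\geq5$, apply Proposition \ref{abelian} when $D$ is cyclic, and Theorem \ref{main} with $n_0=s_p+1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first inequality is Theorem \ref{main}, and the second holds for $p\geq67$.

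For the example, choose a divisor $e$ of $p-1$ with $e+(p-1)/e=s_p$, and let
\[
E=\{{\rm diag}(x,y)\in\GL_2(p)\mid(xy)^e=1\}\cong\mathsf C_{p-1}\times\mathsf C_e
\]
act on $V=\FF_p^2$. Take $\alpha\in H^2(E,\CC^\times)$ of order $e$. Then $k_\alpha(E)=|E|/e^2=(p-1)/e$. The non-zero vectors of each coordinate axis form one orbit with stabilizer $\mathsf C_e$, and the remaining non-zero vectors form $(p-1)/e$ regular orbits. Hence $k_\alpha(E,V)=2s_p$. The corresponding block of $V^*\rtimes\hat E$ has defect group $V^*$, and all its characters are $\sigma$-fixed and of height zero.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Related problems}

Hung, Malle and Mar\'oti asked whether $\ks(B_0(G))\in\mathcal S_p$ implies that $G$ has cyclic Sylow $p$-subgroups (\cite[Question 1.5]{HMM}; see also \cite[Section 7.1]{MMSV}). Theorem \ref{A} gives a positive answer for the least element of $\mathcal S_p$, for all blocks and all $p\geq5$. For large $p$, Theorem \ref{B} does the same for every element below $\min\{2s_p,(p-1)/2\}$.

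Some restriction is necessary. For $p=29$, the Frobenius group $G=\mathsf C_{29}^2\rtimes\SL_2(5)$ has
\[
\ks(B_0(G))=9+\frac{840}{120}=16=2+14\in\mathcal S_{29}.
\]
This example also shows that the bound $4\sqrt{p-1}$ does not hold for all primes. The constant $p_0$ given by our proof is effective but very large, because of Case 2 in the treatment of imprimitive groups.

\subsection{The Alperin--McKay--Navarro conjecture}

Navarro's conjecture \cite{Nav04} predicts that $\ks(B)$ is unchanged on passing to the Brauer correspondent of $B$. We do not prove this equality for non-abelian defect groups. Theorems \ref{A} and \ref{B} establish the lower bounds that it would give in combination with Theorem \ref{local}.

For $p\leq3$, the equality case of Theorem \ref{A} is the subject of \cite{RSV}, where it is settled for principal blocks. We have not treated it for arbitrary blocks, since Section \ref{sec:qs} requires $p\geq5$.

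\begin{thebibliography}{MMSV24}
\small

\bibitem[BR03]{BR} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, \emph{Publ. Math. IH\'ES} 97 (2003).

\bibitem[Bra82]{Bra} J. Brandt, A lower bound for the number of irreducible characters in a block, \emph{J. Algebra} 74 (1982).

\bibitem[BLO03]{BLO} C. Broto, R. Levi and B. Oliver, The homotopy theory of fusion systems, \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem[BMM93]{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993).

\bibitem[BP80]{BP} M. Brou\'e and L. Puig, Characters and local structure in $G$-algebras, \emph{J. Algebra} 63 (1980).

\bibitem[CE99]{CE99} M. Cabanes and M. Enguehard, On blocks of finite reductive groups and twisted induction, \emph{Adv. Math.} 145 (1999).

\bibitem[CE04]{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge University Press, 2004.

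\bibitem[Car85]{Car} R. W. Carter, \emph{Finite Groups of Lie Type}, Wiley, 1985.

\bibitem[CK23]{CK} B. \c{C}{\i}narc{\i} and T. M. Keller, A new lower bound for the number of conjugacy classes, arXiv:2310.09459.

\bibitem[Col08]{Col} M. J. Collins, Bounds for finite primitive complex linear groups, \emph{J. Algebra} 319 (2008).

\bibitem[Atl]{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[Dad73]{Dad} E. C. Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973).

\bibitem[Eng00]{Eng00} M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, \emph{J. Algebra} 230 (2000).

\bibitem[Eng13]{Eng13} M. Enguehard, Towards a Jordan decomposition of blocks of finite reductive groups, arXiv:1312.0106; revised version of the article in \emph{J. Algebra} 319 (2008).

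\bibitem[Fan26]{Fan} X. Fan, Brauer's Problem 21, the H\'ethelyi--K\"ulshammer conjecture at height zero, and Navarro's Problem 2.5, arXiv:2612.02126. Section numbers refer to the version entitled \emph{Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer conjecture, and Brauer's Problem 21}.

\bibitem[GM20]{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge University Press, 2020.

\bibitem[HK00]{HK} L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy classes of a finite solvable group, \emph{Bull. London Math. Soc.} 32 (2000).

\bibitem[HM01]{HM} G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, \emph{LMS J. Comput. Math.} 4 (2001); corrigenda, 5 (2002).

\bibitem[HMM22]{HMM} N. N. Hung, G. Malle and A. Mar\'oti, On almost $p$-rational characters of $p'$-degree, \emph{Forum Math.} 34 (2022).

\bibitem[HS23]{HSF} N. N. Hung and A. A. Schaeffer Fry, On H\'ethelyi--K\"ulshammer's conjecture for principal blocks, \emph{Algebra Number Theory} 17 (2023).

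\bibitem[KL18]{KL} R. Kessar and M. Linckelmann, Dade's ordinary conjecture implies the Alperin--McKay conjecture, arXiv:1802.05367.

\bibitem[KLN15]{KLN} R. Kessar, M. Linckelmann and G. Navarro, A characterisation of nilpotent blocks, \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem[KM13]{KM} R. Kessar and G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, \emph{Ann. of Math.} 178 (2013).

\bibitem[KNST14]{KNST} B. K\"ulshammer, G. Navarro, B. Sambale and P. H. Tiep, Finite groups with two conjugacy classes of $p$-elements and related questions for $p$-blocks, \emph{Bull. London Math. Soc.} 46 (2014).

\bibitem[LS74]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974).

\bibitem[Mal07]{Mal07} G. Malle, Height 0 characters of finite groups of Lie type, \emph{Represent. Theory} 11 (2007).

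\bibitem[Mal08]{Mal08} G. Malle, The inductive McKay condition for simple groups not of Lie type, \emph{Comm. Algebra} 36 (2008).

\bibitem[Mar02]{Mar02} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002).

\bibitem[Mar16]{Mar16} A. Mar\'oti, A lower bound for the number of conjugacy classes of a finite group, \emph{Adv. Math.} 290 (2016).

\bibitem[MMSV24]{MMSV} A. Mar\'oti, J. M. Mart\'inez, A. A. Schaeffer Fry and C. Vallejo, On almost $p$-rational characters in principal blocks, arXiv:2401.09224.

\bibitem[MRS21]{MRS4} J. M. Mart\'inez, N. Rizo and L. Sanus, The blocks with four irreducible characters, arXiv:2109.10654.

\bibitem[MRS23]{MRS5} J. M. Mart\'inez, N. Rizo and L. Sanus, The blocks with five irreducible characters, arXiv:2306.04267.

\bibitem[Mur94]{Mur94} M. Murai, Block induction, normal subgroups and characters of height zero, \emph{Osaka J. Math.} 31 (1994).

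\bibitem[Mur13]{Mur13} M. Murai, On blocks of normal subgroups of finite groups, \emph{Osaka J. Math.} 50 (2013).

\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[Nav04]{Nav04} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004).

\bibitem[Nav18]{Nav18} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem[Ols93]{Ols} J. B. Olsson, \emph{Combinatorics and Representations of Finite Groups}, Universit\"at Essen, 1993.

\bibitem[OAI26]{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[RSV20]{RSV} N. Rizo, A. A. Schaeffer Fry and C. Vallejo, Galois action on the principal block and cyclic Sylow subgroups, \emph{Algebra Number Theory} 14 (2020).

\bibitem[Rob08]{Rob} G. R. Robinson, On the focal defect group of a block, characters of height zero, and lower defect group multiplicities, \emph{J. Algebra} 320 (2008).

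\bibitem[SV20]{SV} B. Srinivasan and C. R. Vinroot, Galois group action and Jordan decomposition of characters of finite reductive groups with connected center, \emph{J. Algebra} 558 (2020).

\bibitem[The95]{The} J. Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}, Clarendon Press, 1995.

\end{thebibliography}

\end{document}
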